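\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal,latexsym}

\begin{document}

\title{A direct proof of the embedding of ergodic actions into quantum quotient spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Pinzari's theorem on embedding ergodic actions of compact quantum groups into quotient spaces, and its density assumption is removed. An example shows that the stabilizer occurring in the theorem may be empty. A form of the theorem with a nonempty stabilizer is obtained.
\end{abstract}

\begin{section}{Introduction}

Let a compact group $G$ act on the right on a compact space $X$, and fix a point $x$. The orbit map $g\mapsto xg$ factors through the coset space of the stabilizer of $x$. If the action on ${\cal C}(X)$ is ergodic, this map is onto: the average of a nonzero positive function is a nonzero constant, so the function cannot vanish on the orbit of $x$.

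Pinzari \cite[Theorems 7.3 and 7.4]{Pinzari} extended this fact to an action $\delta$ of a compact quantum group $G=({\cal A},\Delta)$ on a unital $C^*$--algebra ${\cal C}$ with a character $\chi$. She constructed a stabilizer $G_\chi$ and showed that $T_\chi=(\chi\otimes\iota)\delta$ maps ${\cal C}$ equivariantly into the quotient space $G_\chi\backslash G$. She then showed that $T_\chi$ is injective if $\delta$ is ergodic and satisfies a density condition, and if $\delta$ and the Haar measure are faithful. Her argument rests on a characterization of ergodicity by invariant left ideals, hereditary subalgebras and open projections of the bidual. It also uses the equality $\ker(T_\chi\otimes\iota)=\ker T_\chi\otimes{\cal A}$, which is not automatic for the minimal tensor product.

The purpose of this note is to derive both theorems directly from the equation defining an action.

Each half of the result has been revisited since. Huang \cite{Huang} gave a short construction of the stabilizer, for commutative ${\cal C}$ and a bounded counit. He also pointed out that, without the latter assumption, the ideal defining $G_\chi$ is not guaranteed to be proper.

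De Commer \cite[Sect.~6]{DeCommer} proved that the reduced form of an ergodic action embeds into the reduced algebra of $G$ exactly when its universal form has a character. His treatment uses the spectral subalgebra of Podle\'s \cite{Podles}, its completions, studied by Li \cite{Li}, and the invariant state of Boca \cite{Boca}. Embeddings of the spectral subalgebra into quotient spaces were considered by Pinzari and Roberts \cite[Sect.~11]{PR}.

The shortest route we know of in the literature is to combine \cite{Huang} with \cite{DeCommer}, and we borrow from both. The stabilizer computation below is Huang's. The detection of injectivity by Haar averaging is the standard idea behind \cite{DeCommer} and \cite[Lemma 3.2]{Li}, and it appears at the level of the bidual in \cite[Sect.~6]{Pinzari}. Our simplification is to average a single element of ${\cal C}$ and evaluate $\chi$ on the result. No spectral subalgebra, change of completion, GNS space or uniqueness theorem for invariant states is then needed, and the density condition drops out. The gain over those two works taken together is thus the removal of this theory; we do not claim a new mechanism.

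Sect.~2 fixes the definitions. Sect.~3 contains the whole proof of Pinzari's theorems, whose only input from the theory of quantum groups is the existence of the Haar measure.

The last section concerns Huang's observation. We give an example which satisfies all of Pinzari's assumptions and embeds in no quotient space by a nonempty subgroup. Her statements must therefore be read as allowing the zero $C^*$--algebra as a subgroup. We then show that a nonempty stabilizer always exists in the universal form of $G$ (Theorem 4.3).

\end{section}

\begin{section}{Quantum subgroups and quotient spaces}

We write $\otimes$ for the minimal tensor product, $\odot$ for the algebraic one, and $\iota$ for identity maps. An element of ${\cal B}\otimes{\cal D}$ is zero if it is annihilated by all the slice maps $\varphi\otimes\iota$, with $\varphi$ a state of ${\cal B}$, and likewise on the other side. To see this, represent both algebras faithfully, take vector states and polarize.

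Throughout, $G=({\cal A},\Delta)$ is a compact quantum group \cite{Woronowicz}. Thus ${\cal A}$ is a unital $C^*$--algebra, $\Delta:{\cal A}\to{\cal A}\otimes{\cal A}$ is a coassociative unital $^*$--homomorphism, and both $({\cal A}\otimes I)\Delta({\cal A})$ and $(I\otimes{\cal A})\Delta({\cal A})$ are total in ${\cal A}\otimes{\cal A}$. There is a state $h$, the {\it Haar measure}, such that
$$(\iota\otimes h)\Delta(a)=(h\otimes\iota)\Delta(a)=h(a)I,\quad a\in{\cal A}$$
(\cite{Woronowicz}, and \cite{VanDaele} without separability). A {\it bounded counit} is a character $e$ of ${\cal A}$ with $(\iota\otimes e)\Delta=(e\otimes\iota)\Delta=\iota$. It need not exist.
\medskip

\noindent{\bf 2.1 Definition} An {\it action} of $G$ on a unital $C^*$--algebra ${\cal C}$ is a unital $^*$--homomorphism $\delta:{\cal C}\to{\cal C}\otimes{\cal A}$ with
$$(\delta\otimes\iota)\delta=(\iota\otimes\Delta)\delta.\eqno(2.1)$$
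It is {\it faithful} if it is injective, and {\it ergodic} if only scalars satisfy $\delta(c)=c\otimes I$.
\medskip

The {\it density condition} asks that $(I\otimes{\cal A})\delta({\cal C})$ be total in ${\cal C}\otimes{\cal A}$. We do not assume it.
\medskip

\noindent{\bf 2.2 Definition} A surjective $^*$--homomorphism $\pi:{\cal A}\to{\cal A}'$ defines a {\it quantum subgroup} $K$ of $G$ if $(\pi\otimes\pi)\Delta$ vanishes on $\ker\pi$. We call $K$ {\it empty} if ${\cal A}'=\{0\}$.
\medskip

Equivalently, there is a $^*$--homomorphism $\Delta'$ with $\Delta'\pi=(\pi\otimes\pi)\Delta$. Since $\pi$ is onto, $({\cal A}',\Delta')$ inherits the axioms of a compact quantum group.

Put $\rho=(\pi\otimes\iota)\Delta$. The {\it quotient space} $K\backslash G$ is the $C^*$--algebra
$${\cal A}^K=\{a\in{\cal A}:\rho(a)=I\otimes a\},$$
on which $G$ acts by the restriction of $\Delta$ \cite{Podles}, \cite{Wang}. We recall why $\Delta$ restricts. Coassociativity gives
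$$(\Delta'\otimes\iota)\rho=(\iota\otimes\rho)\rho,\qquad(\iota\otimes\Delta)\rho=(\rho\otimes\iota)\Delta.\eqno(2.2)$$
If $K$ is nonempty, with Haar measure $h'$, the first relation makes $P=(h'\otimes\iota)\rho$ a projection onto ${\cal A}^K$. The second gives $\Delta P=(P\otimes\iota)\Delta$, so $\Delta({\cal A}^K)\subset{\cal A}^K\otimes{\cal A}$. If $K$ is empty, then ${\cal A}^K={\cal A}$.

\end{section}

\begin{section}{Stabilizers and ergodicity}

Fix an action $\delta$ of $G$ on ${\cal C}$ and a character $\chi$ of ${\cal C}$, and consider the unital $^*$--homomorphism
$$T_\chi=(\chi\otimes\iota)\delta:{\cal C}\to{\cal A}.$$
As in \cite{Pinzari}, let $J_\chi$ be the closed two--sided ideal generated by the elements $T_\chi(c)-\chi(c)I$, $c\in{\cal C}$, and let $\pi:{\cal A}\to{\cal A}/J_\chi$ be the quotient map.

We use $(2.1)$ in two ways. Applying $\chi$ to its first tensor factor gives
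$$\Delta T_\chi=(T_\chi\otimes\iota)\delta.\eqno(3.1)$$
Applying a state $\mu$ of ${\cal A}$ to its last factor gives
$$\delta\big((\iota\otimes\mu)\delta(c)\big)=\big(\iota\otimes(\iota\otimes\mu)\Delta\big)\delta(c),\quad c\in{\cal C}.\eqno(3.2)$$
The following is Theorem 7.3 of \cite{Pinzari}.
\medskip

\noindent{\bf 3.1 Theorem} {\sl
\begin{description}
\item{\rm a)} The map $\pi$ defines a quantum subgroup $G_\chi$ of $G$, and $\pi(T_\chi(c))=\chi(c)I$ for all $c\in{\cal C}$.
\item{\rm b)} $T_\chi$ takes values in ${\cal A}^{G_\chi}$ and intertwines $\delta$ with the action of $G$ on $G_\chi\backslash G$.
\item{\rm c)} If $\delta$ is faithful and $G$ has a bounded counit $e$, then $e\circ T_\chi=\chi$. In this case $G_\chi$ is nonempty.
\end{description}}

\noindent{\bf Proof} By the definition of $J_\chi$ we have $\pi T_\chi=\chi(\cdot)I$. Hence, by $(3.1)$,
$$(\pi\otimes\iota)\Delta(T_\chi(c))=(\pi T_\chi\otimes\iota)\delta(c)=I\otimes T_\chi(c).$$
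Applying $\iota\otimes\pi$, we see that the $^*$--homomorphism $(\pi\otimes\pi)\Delta$ sends $T_\chi(c)$ to $\chi(c)I\otimes I$. It therefore annihilates the generators of $J_\chi$, and so all of $J_\chi$. This proves a). The displayed equation and $(3.1)$ are the two assertions of b).

For $\mu=e$ the right side of $(3.2)$ is $\delta(c)$. If $\delta$ is faithful, it follows that $(\iota\otimes e)\delta(c)=c$, and applying $\chi$ gives $e(T_\chi(c))=\chi(c)$. Then $J_\chi\subset\ker e\neq{\cal A}$.
\medskip

The next result contains Theorem 7.4 of \cite{Pinzari}, without the density condition.
\medskip

\noindent{\bf 3.2 Theorem} {\sl Assume that $h$ is faithful. Then $T_\chi$ is injective if and only if $\delta$ is faithful and ergodic.}\medskip

\noindent{\bf Proof} Let $\delta$ be faithful and ergodic. Take $c\neq0$ and put
$$x=(\iota\otimes h)\delta(c^*c).$$
For $\mu=h$, equation $(3.2)$ gives $\delta(x)=x\otimes I$, so $x$ is a scalar. Since $\delta(c^*c)\neq0$, there is a state $\varphi$ of ${\cal C}$ for which the positive element $(\varphi\otimes\iota)\delta(c^*c)$ is nonzero. As $h$ is faithful,
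$$0<(\varphi\otimes h)\delta(c^*c)=\varphi(x)=\chi(x)=h\big(T_\chi(c)^*T_\chi(c)\big).$$
Hence $T_\chi(c)\neq0$.

Conversely, let $T_\chi$ be injective. Then so is $\delta$, through which it factors. If $\delta(c)=c\otimes I$, then $T_\chi(c-\chi(c)I)=0$, so $c$ is a scalar.
\medskip

Since a commutative unital $C^*$--algebra has a character, we recover Corollary 7.5 of \cite{Pinzari}.
\medskip

\noindent{\bf 3.3 Corollary} {\sl If $h$ is faithful, every faithful ergodic action of $G$ on a commutative unital $C^*$--algebra embeds equivariantly into $G_\chi\backslash G$, for each character $\chi$.}

\end{section}

\begin{section}{Nonempty stabilizers}

The proof of Pinzari's theorems is complete. We now show that the empty subgroup cannot be excluded from them, and explain how to avoid it.
\medskip

\noindent{\bf 4.1 Proposition} {\sl There is a separable compact quantum group with faithful Haar measure, and a faithful ergodic action of it on ${\cal C}({\mathbb T})$ satisfying the density condition, which embeds in no quotient space by a nonempty quantum subgroup.}\medskip

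\noindent{\bf Proof} Let ${\mathbb F}_2$ be the free group on $s$ and $t$, and let ${\cal A}=C^*_r({\mathbb F}_2)$ with $\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$. The Haar measure is the canonical trace, which is faithful. By Powers' theorem \cite{Powers}, ${\cal A}$ is simple.

Let $\delta$ be the restriction of $\Delta$ to ${\cal C}=C^*(\lambda_s)\simeq{\cal C}({\mathbb T})$. It is faithful, by simplicity of ${\cal A}$. It is ergodic, since applying $\iota\otimes h$ to $\Delta(c)=c\otimes I$ gives $c=h(c)I$. The density condition holds because $(I\otimes\lambda_{gs^{-n}})\delta(\lambda_s^n)=\lambda_s^n\otimes\lambda_g$.

If $\pi$ defines a nonempty subgroup $K$, then $\pi$ is an isomorphism, again by simplicity. An element $a\in{\cal A}^K$ then satisfies $\Delta(a)=I\otimes a$, and applying $h\otimes\iota$ gives $a=h(a)I$. Thus ${\cal A}^K={\mathbb C}I$, which contains no copy of ${\cal C}({\mathbb T})$.
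\medskip

The remedy is to admit subgroups of the universal form of $G$. The matrix coefficients of the finite dimensional unitary representations of $G$ span a dense Hopf $^*$--algebra ${\cal A}_\infty\subset{\cal A}$ \cite{Woronowicz}. Its coproduct and counit extend to its enveloping $C^*$--algebra ${\cal A}_u$, giving a compact quantum group $G_u=({\cal A}_u,\Delta_u)$ with a bounded counit $e$ \cite[Sect.~3]{BMT}.

The next lemma is the well known quantum form of Fell's absorption principle (cf.\ \cite{Kustermans}). We include its proof.
\medskip

\noindent{\bf 4.2 Lemma} {\sl If $h$ is faithful, the coproduct of ${\cal A}_\infty$ extends to a $^*$--homomorphism $\tilde\Delta:{\cal A}\to{\cal A}_u\otimes{\cal A}$.}\medskip

\noindent{\bf Proof} Represent ${\cal A}_u$ faithfully and unitally on a Hilbert space $H$. Represent ${\cal A}$, also faithfully, on the GNS space $L^2$ of $h$, with cyclic vector $\Omega$. Set
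$$W(\xi\otimes a\Omega)=\Delta(a)(\xi\otimes\Omega),\quad\xi\in H,\ a\in{\cal A}_\infty.$$
Since $(\iota\otimes h)\Delta(a^*b)=h(a^*b)I$, this defines an isometry of $H\otimes L^2$. It is onto, because $\Delta({\cal A}_\infty)({\cal A}_\infty\otimes I)$ spans ${\cal A}_\infty\odot{\cal A}_\infty$. Finally, $\Delta(a)=W(I\otimes a)W^*$ for $a\in{\cal A}_\infty$, and the right side is continuous for the norm of ${\cal A}$.
\medskip

By continuity from ${\cal A}_\infty$,
$$(e\otimes\iota)\tilde\Delta=\iota,\qquad(\Delta_u\otimes\iota)\tilde\Delta=(\iota\otimes\tilde\Delta)\tilde\Delta,\qquad(\iota\otimes\Delta)\tilde\Delta=(\tilde\Delta\otimes\iota)\Delta.\eqno(4.1)$$
So if $\pi:{\cal A}_u\to{\cal A}'$ defines a subgroup $K$ of $G_u$, the map $\rho=(\pi\otimes\iota)\tilde\Delta$ satisfies $(2.2)$. As in Sect.~2, its fixed point algebra ${\cal A}^K\subset{\cal A}$ is a quotient space on which $G$ acts by $\Delta$.
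\medskip

\noindent{\bf 4.3 Theorem} {\sl Assume that $h$ is faithful. Let $\delta$ be a faithful ergodic action of $G$ on ${\cal C}$, and $\chi$ a character of ${\cal C}$. Among the quantum subgroups $K$ of $G_u$ with $T_\chi({\cal C})\subset{\cal A}^K$ there is a largest one. It is nonempty, and $T_\chi$ is an equivariant embedding of ${\cal C}$ into its quotient space.}\medskip

\noindent{\bf Proof} Let $\tilde J$ be the closed two--sided ideal of ${\cal A}_u$ generated by the elements
$$(\iota\otimes\varphi)\tilde\Delta(b)-\varphi(b)I,\quad b\in T_\chi({\cal C}),\ \varphi\text{ a state of }{\cal A}.$$
Since slice maps separate points, a unital $^*$--homomorphism $\sigma$ on ${\cal A}_u$ annihilates $\tilde J$ if and only if
$$(\sigma\otimes\iota)\tilde\Delta(b)=I\otimes b,\quad b\in T_\chi({\cal C}).\eqno(4.2)$$
The counit satisfies $(4.2)$, so $\tilde J\neq{\cal A}_u$. The quotient map $\pi:{\cal A}_u\to{\cal A}_u/\tilde J$ satisfies it as well. Hence so does $\sigma=(\pi\otimes\pi)\Delta_u$, because $(4.1)$ gives $(\sigma\otimes\iota)\tilde\Delta=(\iota\otimes\rho)\rho$ with $\rho=(\pi\otimes\iota)\tilde\Delta$.

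Thus $\pi$ defines a nonempty subgroup $K$ with $T_\chi({\cal C})\subset{\cal A}^K$. The map defining any other subgroup with this property satisfies $(4.2)$, and so factors through $\pi$. Equivariance is $(3.1)$, and injectivity is Theorem 3.2.
\medskip

\noindent{\it Remark 1} The subgroup $K$ lifts $G_\chi$. Indeed, by $(3.1)$ the canonical map ${\cal A}_u\to{\cal A}$ takes the generator of $\tilde J$ given by $b=T_\chi(c)$ and $\varphi$ to $T_\chi(c')-\chi(c')I$, where $c'=(\iota\otimes\varphi)\delta(c)$. Under the density condition these elements $c'$ are total in ${\cal C}$, so the image of $\tilde J$ is $J_\chi$. If ${\cal A}={\cal A}_u$, the choice $\varphi=e$ gives $c'=c$, and $K=G_\chi$ without that condition.
\medskip

\noindent{\it Remark 2} In the example of Proposition 4.1, take $\chi(\lambda_s)=1$. Then $T_\chi$ is the inclusion, ${\cal A}_u=C^*({\mathbb F}_2)$, and $(4.2)$ says that $\sigma(s)=I$. If $N$ is the normal closure of $s$, it follows that $K$ is the circle group, dual to ${\mathbb F}_2/N\simeq{\mathbb Z}$, and that ${\cal A}^K=C^*_r(N)$. This algebra is not commutative, so the embedding is not onto, as in Wang's example \cite{Wang}.

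\end{section}

\begin{thebibliography}{99}

\bibitem{BMT} E. B\'edos, G. J. Murphy, L. Tuset, Co-amenability of compact quantum groups, {\it J. Geom. Phys.} {\bf 40} (2001), 130--153.

\bibitem{Boca} F. Boca, Ergodic actions of compact matrix pseudogroups on $C^*$--algebras, {\it Ast\'erisque} {\bf 232} (1995), 93--109.

\bibitem{DeCommer} K. De Commer, Actions of compact quantum groups, in {\it Topological quantum groups}, Banach Center Publ. {\bf 111} (2017); arXiv:1604.00159.

\bibitem{Huang} H. Huang, Compact quantum stabilizer subgroups, arXiv:1607.03550.

\bibitem{Kustermans} J. Kustermans, Locally compact quantum groups in the universal setting, {\it Internat. J. Math.} {\bf 12} (2001), 289--338.

\bibitem{Li} H. Li, Compact quantum metric spaces and ergodic actions of compact quantum groups, {\it J. Funct. Anal.} {\bf 256} (2009), 3368--3408; arXiv:math/0411178.

\bibitem{Pinzari} C. Pinzari, Embedding ergodic actions of compact quantum groups on $C^*$--algebras into quotient spaces, {\it Internat. J. Math.} {\bf 18} (2007), 137--164. Numbering follows the revised version, arXiv:math/0604308.

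\bibitem{PR} C. Pinzari, J. E. Roberts, A duality theorem for ergodic actions of compact quantum groups on $C^*$--algebras, {\it Comm. Math. Phys.} {\bf 277} (2008), 385--421; arXiv:math/0607188.

\bibitem{Podles} P. Podle\'s, Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups, {\it Comm. Math. Phys.} {\bf 170} (1995), 1--20.

\bibitem{Powers} R. T. Powers, Simplicity of the $C^*$--algebra associated with the free group on two generators, {\it Duke Math. J.} {\bf 42} (1975), 151--156.

\bibitem{VanDaele} A. Van Daele, The Haar measure on a compact quantum group, {\it Proc. Amer. Math. Soc.} {\bf 123} (1995), 3125--3128.

\bibitem{Wang} S. Wang, Ergodic actions of universal quantum groups on operator algebras, {\it Comm. Math. Phys.} {\bf 203} (1999), 481--498.

\bibitem{Woronowicz} S. L. Woronowicz, Compact quantum groups, in {\it Sym\'etries quantiques (Les Houches, 1995)}, North-Holland, 1998, 845--884.

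\end{thebibliography}

\end{document}
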